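# Optimal non-Euclidean SGD without structural assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovalev and Borodich proved convergence rates for Muon-type methods when smoothness and noise are controlled by structured operators. For matrices, these operators multiply on one side only. Later work obtained accelerated rates under the same restriction. We remove it. A smoothed Muon step attains the convex rate $O(\ell R^2/K^2+\sigma R/\sqrt K)$ on the spectral ball for arbitrary, unknown smoothness and noise operators. The constants are never worse than the one-sided ones, and for $n\times n$ matrices the complexity bound can improve by a factor of order $n$. The noise term is minimax optimal for every noise covariance. We also improve the nonconvex bound under second-order smoothness. The main tool is an explicit online algorithm whose regret on the spectral ball is at most ten times the empirical Rademacher complexity, in every dimension.

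## 1. Setting and results

### 1.1 Setting

Let $\mathcal X=\mathbb R^{m\times n}$, with the trace inner product, spectral norm $\|\cdot\|$ and nuclear norm $\|\cdot\|_*$. For a positive definite operator $H$ on $\mathcal X$, that is, any positive definite $mn\times mn$ matrix, put
$$\|X\|_H^2=\langle X,HX\rangle,\qquad \tau(H)=\max_{\|X\|\le1}\|X\|_H^2 .$$
By duality,
$$\|G\|_*\le \tau(H)^{1/2}\,\|G\|_{H^{-1}}. \tag{1}$$

Let $f:\mathcal X\to\mathbb R$ be continuously differentiable. We use two assumptions, in which $L$ and $\Sigma$ are positive definite operators **unknown to the algorithm**.

**(S)** For all $X,Y$, we have $|f(Y)-f(X)-\langle\nabla f(X),Y-X\rangle|\le\frac12\|Y-X\|_L^2$. Put $\ell=\tau(L)$.

**(N)** A query at $X$ returns $\nabla f(X)+\xi$. Conditionally on the past, $\mathbb E\xi=0$ and $\mathbb E\|\xi\|_{\Sigma^{-1}}^2\le\sigma^2$, where $\tau(\Sigma)\le1$.

It is standard that (S) implies $\|\nabla f(X)-\nabla f(Y)\|_{L^{-1}}\le\|X-Y\|_L$. Hence (S) implies the following weaker condition with $\ell_0\le\ell$.

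**(S₀)** For all $X,Y$, we have $\|\nabla f(X)-\nabla f(Y)\|_*\le\ell_0\|X-Y\|$.

Our theorems also hold on spaces of block-diagonal matrices, since the polar factor and our algorithm preserve blocks. This covers the three geometries treated in [KB] (Muon, SignSGD and normalized SGD) and their products.

### 1.2 Best previous results

For Muon, the structural assumption of [KB] requires $L$ and $\Sigma$ to have the form $X\mapsto PX$. It measures such an operator by $\operatorname{tr}P$, which is at least its $\tau$. Write $\ell_1,\sigma_1$ for the resulting one-sided constants. Our assumptions then hold with $\ell\le\ell_1$ and $\sigma\le\sigma_1$. In the notation of [KB], $\ell_1R^2=\|\mathbf L\|_{\rm tr}\mathcal R^2$ and $\sigma_1R=\|\mathbf\Sigma\|_{\rm tr}\mathcal R$.

The table gives the number of queries that suffice for expected error $\varepsilon$ when minimizing a convex $f$ over $\|X\|\le R$. Constants and logarithms are omitted; our bounds have no logarithms.

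| Result | Queries |
|---|---|
| [KB, Theorem 1] | $\ell_1R^2/\varepsilon+\sigma_1^2R^2/\varepsilon^2+\sigma_1^2\ell_1R^4/\varepsilon^3$ |
| [KB, Theorem 2], with second-order smoothness $\rho_1$ | $\ell_1R^2/\varepsilon+\sigma_1^2R^2/\varepsilon^2+\sigma_1^2\rho_1^{1/2}R^{7/2}/\varepsilon^{5/2}$ |
| [KB, Theorem 3], with mean-square smoothness $M_1$ | $\ell_1R^2/\varepsilon+\sigma_1^2R^2/\varepsilon^2+\sigma_1M_1R^3/\varepsilon^2$ |
| Accelerated Leon [K], the best previous bound | $\sqrt{\ell_1R^2/\varepsilon}+\sigma_1^2R^2/\varepsilon^2$ |
| **This paper, under (S) and (N)** | $\sqrt{\ell R^2/\varepsilon}+\sigma^2R^2/\varepsilon^2$ |
| **This paper, under (S₀) and (N)** | $\ell_0R^2/\varepsilon+\sigma^2R^2/\varepsilon^2$ |

The result of [K] builds on accelerated one-sided Shampoo [X] and on Leon [JMMM]. Section 4 gives an example with $\ell,\sigma^2=O(1)$ but $\ell_1,\sigma_1^2\ge n$, whichever side is used.

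If $L$ and $\Sigma$ were known, our bound under (S) would follow from [Lan], using an $mn\times mn$ preconditioner and projections in its norm. As in the works above, the difficulty is that they are not known.

In online learning on the spectral ball, the best explicit regret bound is $O(\operatorname{tr}(\sum_t G_tG_t^\top)^{1/2})$, or its transpose [JMMM, K]. Foster, Rakhlin and Sridharan [FRS] asked when regret can be bounded by empirical Rademacher complexity, and with what constant. For this geometry their approach loses a polylogarithmic factor in the dimension, and they note that no efficient construction of the required Burkholder function was known.

### 1.3 The algorithm

We first define an online **learner**. In round $t$ it receives a hint $\tilde G_t$, outputs $Z_t$, and then sees $G_t$. Put
$$\tilde M_t=G_1+\dots+G_{t-1}+\tilde G_t,\qquad E_t=G_t-\tilde G_t .$$
For each $\lambda>0$, start from $P_0=\lambda I_m$ and $Q_0=\lambda I_n$, and set
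$$P_t=P_{t-1}+E_tQ_{t-1}^{-1}E_t^\top,\qquad Q_t=Q_{t-1}+E_t^\top P_{t-1}^{-1}E_t. \tag{2}$$
The output is
$$Z_t=\frac2\pi\int_0^\infty\big(P_{t-1}+\tilde M_tQ_{t-1}^{-1}\tilde M_t^\top\big)^{-1}\tilde M_tQ_{t-1}^{-1}\,d\lambda. \tag{3}$$
If the updates (2) are switched off, (3) is exactly the polar factor of $\tilde M_t$, which is Muon's direction. Section 6 replaces the integral by a short sum.

The **convex method** has the momentum and weight-decay form of [KB]. Take $\|X_0\|\le R$ and query $g_0$ at $X_0$. For $t=1,2,\dots$:

1. Give the learner the hint $\tilde G_t=t\,g_{t-1}$ and obtain $Z_t$.
2. Set $X_t=\big(1-\frac2{t+1}\big)X_{t-1}-\frac{2R}{t+1}Z_t$.
3. Query $g_t$ at $X_t$ and give the learner $G_t=t\,g_t$.

Its only parameter is $R$.

### 1.4 New results

**Theorem 1 (convex rates).** Let $f$ be convex, let $f^*=\min_{\|X\|\le R}f(X)$, and assume (N). The iterates of the convex method are feasible, and for every $K\ge1$,
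$$\mathbb Ef(X_K)-f^*\le\frac{24\,\sigma R}{\sqrt K}+\begin{cases}401\,\ell R^2/K^2&\text{under (S)},\\ 80\,\ell_0R^2/K&\text{under (S}_0).\end{cases}$$
Suppose instead that (S) holds with right side $c\|Y-X\|_H^{1+\nu}$, where $\tau(H)\le1$ and $\nu\in[0,1]$. Then the second term is $O(cR^{1+\nu}K^{-(1+3\nu)/2})$.

The term $\ell R^2/K^2$ is optimal in the worst case, already for $n=1$ and large $m$ [NY]. The noise term is optimal in a stronger sense.

**Theorem 2 (optimality for every covariance).** Let $C\succeq0$ be any operator on $\mathcal X$, and put $w(C)=\mathbb E\|\Gamma\|_*$ for $\Gamma\sim\mathcal N(0,C)$.

(a) If the noise has conditional mean zero and conditional covariance at most $C$, then (N) holds with $\sigma=2w(C)$.

(b) Consider any algorithm that makes $K$ queries and outputs a point of the ball, even one that knows $C$. There is a linear $f$ on which, with $\mathcal N(0,C)$ noise, its expected error is at least $Rw(C)/(4\sqrt K)$.

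**Theorem 3 (nonconvex rate).** Assume (S) and (N). Suppose that $f$ is $C^2$, that $f(X_0)-\inf f\le\Delta$, and that
$$\|(\nabla^2f(X)-\nabla^2f(Y))[X-Y]\|_*\le\rho\|X-Y\|^2\quad\text{for all }X,Y. \tag{4}$$
For $0<\varepsilon\le\min\{\ell^2/\rho,(\rho\Delta^2)^{1/3}\}$, the method of Section 5 finds $\bar Y$ with $\mathbb E\|\nabla f(\bar Y)\|_*\le\varepsilon$ using
$$O\big(\Delta\ell^{2/3}\rho^{1/6}\varepsilon^{-11/6}+\Delta\sigma^2\rho^{1/2}\varepsilon^{-7/2}\big)$$
queries.

Under stronger, structured assumptions, [KB, Theorem 2] gives $\Delta\ell_1\varepsilon^{-2}+\sigma_1^3\varepsilon^{-3}+\Delta\sigma_1^2\rho_1^{1/2}\varepsilon^{-7/2}$.

Theorems 1 and 3 rest on the next result. For independent uniform signs $\zeta_t$, define
$$\operatorname{Rad}(E_1,\dots,E_T)=\mathbb E_\zeta\Big\|\sum_t\zeta_tE_t\Big\|_* .$$

**Theorem 4 (regret).** For all sequences $G_t,\tilde G_t$ and all $T$, the learner satisfies $\|Z_t\|\le1$ and
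$$\Big\|\sum_{t=1}^TG_t\Big\|_*-\sum_{t=1}^T\langle G_t,Z_t\rangle\le10\operatorname{Rad}(E_1,\dots,E_T).$$

Take all hints equal to zero. Every algorithm has expected regret $\operatorname{Rad}(G_1,\dots,G_T)$ on the sequence $(\zeta_tG_t)$. So every regret bound that is invariant under sign changes of the $G_t$ is at least $\operatorname{Rad}$ (compare [FRS, Lemma 1]). Up to the factor 10, Theorem 4 therefore dominates the spectral-ball regret bounds of full-matrix AdaGrad, Shampoo, one-sided Shampoo and Leon simultaneously.

Taking expectations in Theorem 4 also gives
$$\mathbb E\Big\|\sum_t G_t\Big\|_*\le10\,\mathbb E\Big\|\sum_t\zeta_tG_t\Big\|_*$$
for every integrable matrix martingale difference sequence. Inequalities of this kind are known in $L^1$ spaces [CV]. To my knowledge, this dimension-free version for the nuclear norm is new.

**Scope.** Our method is not plain Muon: it stores a polylogarithmic number of pairs $(P,Q)$. We do not improve the nonconvex exponents $4$ and $3$ in [KB, Theorems 1 and 3], which are optimal [A]; see also [T]. The exponent $11/6$ falls short of the $7/4$ available in a known Euclidean norm [CDHS].

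## 2. Proof of Theorem 4

We use the smoothed-potential method [ALST] with hints [RS]. Smoothing by the nuclear norm of an enlarged matrix appears in [JMMM]. The coupling in (2) resembles KL-Shampoo [Lin]. As a function of $\lambda$, it is a discrete operator-valued Loewner chain [Je], which motivates Lemma 6. The central new estimate is Lemma 8.

### 2.1 Reduction to symmetric matrices

Let $d=m+n$ and $\hat G=\begin{pmatrix}0&G\\G^\top&0\end{pmatrix}$. We prove the theorem for arbitrary real symmetric $d\times d$ inputs and the learner
$$D_0=\lambda I,\qquad D_t=D_{t-1}+E_tD_{t-1}^{-1}E_t,\qquad Z_t=\mathcal Z_{t-1}(\tilde M_t),$$
where
$$\mathcal Z_t(M)=\frac2\pi\int_0^\infty(D_t+MD_t^{-1}M)^{-1}MD_t^{-1}\,d\lambda .$$
On inputs of the form $\hat G$, we have $D_t=\operatorname{diag}(P_t,Q_t)$, and the output is $\hat Z_t$ with $Z_t$ as in (3). Since $\|\hat Z\|=\|Z\|$, $\|\hat G\|_*=2\|G\|_*$ and $\langle\hat G,\hat Z\rangle=2\langle G,Z\rangle$, the rectangular case follows.

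### 2.2 Determinant inequalities

For symmetric $M$ and $U,U'\succ0$, define
$$h_M(U,U')=\log\det(I+UMU'M)=\log\det(U^{-1}+MU'M)+\log\det U .$$
Monotonicity below refers to the Loewner order.

**Lemma 5.**

(a) $h_M$ is symmetric in its two arguments and nondecreasing in each.

(b) $h_M(U,U')-\log\det U-\log\det U'$ is nonincreasing in each argument.

(c) If $U'\preceq U$, then $2h_M(U',U)\le h_M(U,U)+h_M(U',U')$.

(d) For symmetric $E$, $h_{M+E}(U,U)+h_{M-E}(U,U)\le2h_M(U,U)+2h_E(U,U)$.

*Proof.* (a) With $X=U^{1/2}MU'^{1/2}$, we have
$$h_M(U,U')=\log\det(I+XX^\top)=\log\det(I+X^\top X).$$
This gives symmetry. Also, $XX^\top$ is nondecreasing in $U'$.

(b) The expression equals $\log\det(U^{-1}+MU'M)-\log\det U'$, which is nonincreasing in $U$. Use symmetry for $U'$.

(c) Let $S=M(U-U')M\succeq0$. For $O\succ0$,
$$h_M(O,U)-h_M(O,U')=\log\det\big(I+S^{1/2}(O^{-1}+MU'M)^{-1}S^{1/2}\big).$$
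This is nondecreasing in $O$. Compare $O=U'$ with $O=U$ and use (a).

(d) Put $X=U^{1/2}MU^{1/2}$, $Y=U^{1/2}EU^{1/2}$ and $C=(I+iX)^{-1}Y$. Then
$$h_M(U,U)=\log|\det(I+iX)|^2,\qquad I+i(X\pm Y)=(I+iX)(I\pm iC).$$
Therefore
$$h_{M+E}(U,U)+h_{M-E}(U,U)-2h_M(U,U)=\log|\det(I+C^2)|^2 .$$
Write $I+C^2=\begin{pmatrix}I&C\end{pmatrix}\begin{pmatrix}I\\C\end{pmatrix}$. The Cauchy–Binet formula and the Cauchy–Schwarz inequality give
$$|\det(I+C^2)|^2\le\det(I+CC^*)\det(I+C^*C)=\det(I+C^*C)^2 .$$
Finally, $C^*C=Y(I+X^2)^{-1}Y\preceq Y^2$ and $h_E(U,U)=\log\det(I+Y^2)$. ∎

### 2.3 The potential

Define
$$F_t(M)=\frac1\pi\int_0^\infty h_M(D_t^{-1},D_t^{-1})\,d\lambda,\qquad \Lambda_t=\frac1\pi\int_0^\infty\log\det(D_t/\lambda)\,d\lambda .$$
We use the scalar identities
$$\frac1\pi\int_0^\infty\log\Big(1+\frac{s^2}{\lambda^2}\Big)d\lambda=|s|,\qquad \frac2\pi\int_0^\infty\frac{s\,d\lambda}{\lambda^2+s^2}=\operatorname{sign}s, \tag{5}$$
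where $\operatorname{sign}0=0$. The first gives $F_0=\|\cdot\|_*$.

The matrices $D_t$ increase with $t$, and
$$\log\det D_t-\log\det D_{t-1}=h_{E_t}(D_{t-1}^{-1},D_{t-1}^{-1}).$$
Together with Lemma 5(a),(b), this gives
$$0\le F_t\le F_{t-1},\qquad \Lambda_t-\Lambda_{t-1}=F_{t-1}(E_t),\qquad \|M\|_*\le F_t(M)+2\Lambda_t. \tag{6}$$
In particular, $F_t$ and $\Lambda_t$ are finite.

**Lemma 6.** There are a symmetric matrix $N_t$ and a matrix $V_t$ with $V_t^\top V_t=I_d$, both independent of $\lambda$, with the following property. For every symmetric $M$, putting $A=N_t+V_tMV_t^\top$,
$$(D_t+MD_t^{-1}M)^{-1}MD_t^{-1}=V_t^\top A(\lambda^2I+A^2)^{-1}V_t,\qquad F_t(M)=\|A\|_*-\|N_t\|_*. \tag{7}$$
Consequently $F_t$ is convex, $\mathcal Z_t(M)\in\partial F_t(M)$, and $\|\mathcal Z_t(M)\|\le1$.

*Proof.* Direct multiplication shows that, for $D\succ0$,
$$(D+iM)^{-1}=(D+MD^{-1}M)^{-1}(I-iMD^{-1}). \tag{8}$$
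Suppose that $V^\top(\lambda I+iN)^{-1}V=D^{-1}$, and let $A=N+VMV^\top$. The resolvent identity gives
$$D^{-1}=(I+iD^{-1}M)\,V^\top(\lambda I+iA)^{-1}V.$$
From this and Sylvester's determinant identity,
$$V^\top(\lambda I+iA)^{-1}V=(D+iM)^{-1},\qquad \frac{\det(\lambda I+iA)}{\det(\lambda I+iN)}=\det(I+iD^{-1}M). \tag{9}$$

Set $N_0=0$ and $V_0=I$. Recursively, let
$$N_t=(N_{t-1}+V_{t-1}E_tV_{t-1}^\top)\oplus(N_{t-1}-V_{t-1}E_tV_{t-1}^\top),\qquad V_t=\frac1{\sqrt2}\begin{pmatrix}V_{t-1}\\V_{t-1}\end{pmatrix}.$$
By induction, using (9) and then (8),
$$V_t^\top(\lambda I+iN_t)^{-1}V_t=\tfrac12\big[(D_{t-1}+iE_t)^{-1}+(D_{t-1}-iE_t)^{-1}\big]=D_t^{-1}.$$
Thus (9) applies at every $t$.

Taking imaginary parts in the first identity of (9) gives the first identity of (7). Taking logarithms of squared moduli in the second gives
$$h_M(D_t^{-1},D_t^{-1})=\log\det(I+A^2/\lambda^2)-\log\det(I+N_t^2/\lambda^2).$$
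Integrating with (5) gives the formula for $F_t$, and also $\mathcal Z_t(M)=V_t^\top\operatorname{sign}(A)V_t$. The last claims follow because $A$ is affine in $M$, and $\operatorname{sign}(A)$ is a subgradient of the nuclear norm at $A$ with spectral norm at most one. ∎

The large matrices $N_t$ are used only in the analysis.

**Lemma 7.** We have $\|\sum_{t\le T}G_t\|_*-\sum_{t\le T}\langle G_t,Z_t\rangle\le4\Lambda_T$.

*Proof.* Let $M_t=\sum_{s\le t}G_s=\tilde M_t+E_t$, and abbreviate $F=F_{t-1}$. Apply (6), then the integrated form of Lemma 5(d), and then the subgradient inequality at $\tilde M_t$ twice:
$$\begin{aligned}
F_t(M_t)&\le F(\tilde M_t+E_t)\\
&\le2F(\tilde M_t)-F(\tilde M_t-E_t)+2F(E_t)\\
&\le F(\tilde M_t)+\langle Z_t,E_t\rangle+2F(E_t)\\
&\le F(M_{t-1})+\langle Z_t,G_t\rangle+2(\Lambda_t-\Lambda_{t-1}).
\end{aligned}$$
Summing gives $F_T(M_T)\le\sum_t\langle Z_t,G_t\rangle+2\Lambda_T$. Now use the last inequality of (6). ∎

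### 2.4 Competing with every two-sided preconditioner

For a $d\times d$ matrix $B\succ0$, let $\mathcal L_BX=\frac12(BX+XB)$. Define
$$\kappa(E_1,\dots,E_T)=\inf_{B\succ0,\ \operatorname{tr}B=1}\Big(\sum_t\langle E_t,\mathcal L_B^{-1}E_t\rangle\Big)^{1/2}.$$

**Lemma 8.** We have $\Lambda_T\le\sqrt2\,\kappa(E_1,\dots,E_T)$.

*Proof.* Fix $\lambda$ and a matrix $W\succeq0$. Consider
$$\Theta_t=2\log\det(D_t+W)-\log\det D_t .$$
Put $U=D_{t-1}^{-1}$, $U'=(D_{t-1}+W)^{-1}$ and $U_0=(\lambda I+W)^{-1}$. Then $U'\preceq U$ and $U'\preceq U_0$. By Lemma 5(c),(a),
$$\Theta_t-\Theta_{t-1}=2h_{E_t}(U',U)-h_{E_t}(U,U)\le h_{E_t}(U',U')\le h_{E_t}(U_0,U_0)\le\operatorname{tr}(U_0E_tU_0E_t).$$
Since $\Theta_T\ge\log\det D_T$, summing gives
$$\log\det(D_T/\lambda)\le2\log\det(I+W/\lambda)+\sum_t\operatorname{tr}(U_0E_tU_0E_t). \tag{10}$$

Now fix $B\succ0$ and choose $W=B^2/\lambda$. In an eigenbasis of $B$, with eigenvalues $b_j$,
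$$\frac1\pi\int_0^\infty\operatorname{tr}(U_0EU_0E)\,d\lambda=\sum_{j,k}\frac{E_{jk}^2}\pi\int_0^\infty\frac{\lambda^2\,d\lambda}{(\lambda^2+b_j^2)(\lambda^2+b_k^2)}=\sum_{j,k}\frac{E_{jk}^2}{2(b_j+b_k)}.$$
The last sum equals $\frac14\langle E,\mathcal L_B^{-1}E\rangle$. Integrating (10) therefore yields
$$\Lambda_T\le2\operatorname{tr}B+\frac14\sum_t\langle E_t,\mathcal L_B^{-1}E_t\rangle .$$
Optimize over the scale of $B$, and then over $B$ of trace one. ∎

The next lemma is a form of the noncommutative Khintchine inequality of Lust-Piquard and Pisier [LP]. We include a proof, based on the fourth-moment idea of [HM] and a factorization like that in [Ca].

**Lemma 9.** If the $\zeta_t$ are independent uniform signs, or independent standard Gaussians, then
$$\kappa(E_1,\dots,E_T)\le\sqrt3\,\mathbb E\Big\|\sum_t\zeta_tE_t\Big\|_* .$$

*Proof.* Append $E_0=\mu I$ with $\mu>0$. This can only increase $\kappa$, and its effect on the right side vanishes as $\mu\to0$. So it suffices to treat the extended sequence.

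The function $\operatorname{tr}B+\sum_t\langle E_t,\mathcal L_B^{-1}E_t\rangle$ is at least $\operatorname{tr}B+\mu^2\operatorname{tr}B^{-1}$. It therefore has a minimizer $B\succ0$. Put $X_t=\mathcal L_B^{-1}E_t$, a symmetric matrix. Stationarity in $B$ says that $\sum_tX_t^2=I$. Hence $\sum_t\langle E_t,X_t\rangle=\operatorname{tr}B$, and normalizing $B$ gives $\kappa\le\operatorname{tr}B$.

Let $Y=\sum_t\zeta_tX_t$. Then $\mathbb EY^2=I$. Since $\mathbb E\zeta_t^4\le3$,
$$\mathbb EY^4\preceq\sum_{s,t}\big(X_s^2X_t^2+X_sX_t^2X_s+X_sX_tX_sX_t\big)\preceq3I .$$
Here the first two sums equal $I$. For the third, sum the inequality $A^2+(A^\top)^2\preceq AA^\top+A^\top A$ over $A=X_sX_t$.

The inequality $u(u-1)^2(u+2)\ge0$ at $u=|y|/\sqrt3$ gives
$$|y|\ge\frac{\sqrt3}2y^2-\frac1{6\sqrt3}y^4.$$
Thus $\mathbb E|Y|\succeq I/\sqrt3$. Since $\sum_t\zeta_tE_t=\mathcal L_BY$,
$$\mathbb E\Big\|\sum_t\zeta_tE_t\Big\|_*\ge\mathbb E\langle\operatorname{sign}Y,\mathcal L_BY\rangle=\mathbb E\operatorname{tr}(B|Y|)\ge\frac{\operatorname{tr}B}{\sqrt3}.\qquad∎$$

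Lemmas 6–9 prove Theorem 4, because $4\sqrt6<10$.

## 3. Proof of Theorem 1

We use the anytime online-to-batch conversion [Cu], keeping its negative Bregman terms as in [Jo, K]. Note that $\operatorname{Rad}$ is a norm on sequences. By (1), for every $H\succ0$,
$$\operatorname{Rad}(E_1,\dots,E_T)\le\Big(\tau(H)\sum_t\|E_t\|_{H^{-1}}^2\Big)^{1/2}. \tag{11}$$

Feasibility follows from $\|Z_t\|\le1$. Let $X^*$ be a minimizer over the ball. Put $a_t=t(t+1)/2$, $\nabla_t=\nabla f(X_t)$, $\xi_t=g_t-\nabla_t$, $d_t=\nabla_t-\nabla_{t-1}$, and
$$b_t=f(X_{t-1})-f(X_t)-\langle\nabla_t,X_{t-1}-X_t\rangle\ge0 .$$
The update reads $a_{t-1}(X_{t-1}-X_t)=t(X_t+RZ_t)$. Combining it with $f(X_t)-f^*\le\langle\nabla_t,X_t-X^*\rangle$ gives
$$a_t(f(X_t)-f^*)-a_{t-1}(f(X_{t-1})-f^*)\le t\langle\nabla_t,-RZ_t-X^*\rangle-a_{t-1}b_t. \tag{12}$$

The matrix $Z_t$ is determined before $g_t$ is drawn, so in expectation we may replace $t\nabla_t$ by $G_t$. Put $S=\sum_{t\le K}a_{t-1}b_t$. Summing (12) and applying Theorem 4,
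$$a_K\big(\mathbb Ef(X_K)-f^*\big)\le\mathbb E\big[10R\operatorname{Rad}(E_1,\dots,E_K)-S\big].$$

Here $E_t=td_t+t\xi_t-t\xi_{t-1}$. By (11), (N) and Jensen's inequality, each of the two noise sequences has expected $\operatorname{Rad}$ at most
$$\sigma\Big(\sum_{t\le K}t^2\Big)^{1/2}\le\frac{2\sigma a_K}{\sqrt{3K}}.$$
Since $40/\sqrt3<24$,
$$\mathbb Ef(X_K)-f^*\le\frac{24\sigma R}{\sqrt K}+\frac1{a_K}\mathbb E\big[10R\operatorname{Rad}\big((td_t)_{t\le K}\big)-S\big]. \tag{13}$$

**Under (S₀).** We have $\|X_t-X_{t-1}\|\le4R/(t+1)$. Hence $\operatorname{Rad}((td_t)_t)\le\sum_tt\|d_t\|_*\le4\ell_0RK$. The last term of (13) is then at most $80\ell_0R^2/K$.

**Under (S).** To cover the Hölder case as well, allow an additive slack $\delta\ge0$ on the right side of (S). The function
$$\varphi(X)=f(X)-f(X_t)-\langle\nabla_t,X-X_t\rangle$$
is nonnegative, and $\nabla\varphi(X_{t-1})=-d_t$. So
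$$0\le\varphi(X_{t-1}+L^{-1}d_t)\le b_t-\tfrac12\|d_t\|_{L^{-1}}^2+\delta .$$
We also have $b_1\le2\ell R^2+\delta$, $\sum_{t\le K}t^2\le Ka_K$, and $t^2\le4a_{t-1}$ for $t\ge2$. It follows that
$$\sum_{t\le K}t^2\|d_t\|_{L^{-1}}^2\le8u,\qquad\text{where } u=S+\tfrac12\ell R^2+\tfrac12\delta Ka_K .$$
By (11),
$$10R\operatorname{Rad}((td_t)_t)\le10R\sqrt{8\ell u}\le200\ell R^2+u.$$
The term $S$ cancels in (13), so the last term there is at most $401\ell R^2/K^2+\delta K/2$. Taking $\delta=0$ proves the claim under (S).

**The Hölder case.** For $x\ge0$ and $s>0$, we have $x^{1+\nu}\le s^{\nu-1}x^2+s^{1+\nu}$. The preceding bound thus applies with $L=2cs^{\nu-1}H$ and $\delta=cs^{1+\nu}$. Choose $s=RK^{-3/2}$. ∎

## 4. Optimality and separation

*Proof of Theorem 2.* We may assume $C\ne0$.

(a) Write $\Gamma=\sum_j\zeta_jC_j$, with $C_j\in\mathcal X$ and independent standard Gaussians $\zeta_j$. Apply Lemma 9 to the matrices $\hat C_j$. Since $\sqrt3<2$, there is $B\succ0$ with $\operatorname{tr}B=1$ and
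$$\sum_j\langle\hat C_j,\mathcal L_B^{-1}\hat C_j\rangle\le16\,w(C)^2 .$$
Define $\Sigma$ by $\|X\|_\Sigma^2=\operatorname{tr}(B\hat X^2)$. Then $\tau(\Sigma)\le1$. Because $\langle G,X\rangle=\frac12\langle\hat G,\hat X\rangle$, Cauchy–Schwarz gives $\|G\|_{\Sigma^{-1}}^2\le\frac14\langle\hat G,\mathcal L_B^{-1}\hat G\rangle$. Hence
$$\mathbb E\|\xi\|_{\Sigma^{-1}}^2\le\operatorname{tr}(\Sigma^{-1}C)=\sum_j\|C_j\|_{\Sigma^{-1}}^2\le4w(C)^2 .$$

(b) Draw $\Theta\sim\mathcal N(0,C/K)$ and let $f(X)=\langle\Theta,X\rangle$. The oracle returns $\Theta+\Gamma_1,\dots,\Theta+\Gamma_K$, whatever the query points. The posterior mean $\bar\Theta$ is half the average of these answers, so $\bar\Theta\sim\mathcal N(0,C/(2K))$.

Any feasible output $X$ satisfies $\mathbb E\langle\Theta,X\rangle=\mathbb E\langle\bar\Theta,X\rangle\ge-R\,\mathbb E\|\bar\Theta\|_*$. Also $f^*=-R\|\Theta\|_*$. The error averaged over $\Theta$ is therefore at least $(1-2^{-1/2})Rw(C)/\sqrt K$, and $1-2^{-1/2}>1/4$. ∎

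**A separation of order $n$.** Let $m=n$, and let $|\cdot|$ be the Euclidean norm. Let $f$ be a linear function plus $\frac12\|X\|_L^2$, where
$$\|X\|_L^2=|Xe_1|^2+|X^\top e_1|^2+\tfrac1n\|X\|_F^2.$$
Let the noise be $\xi=e_1u^\top+ve_1^\top$, with independent $u,v\sim\mathcal N(0,I/n)$. Then $\ell\le3$ and $\mathbb E\|\xi\|_*\le2$. By Theorem 2(a), we may take $\sigma=4$.

A one-sided smoothness bound requires $\|X\|_L^2\le\operatorname{tr}(X^\top PX)$ for all $X$. Testing $X=xe_1^\top$ gives $P\succeq I$, so $\ell_1\ge n$.

For the noise, $\mathbb E\xi\xi^\top\succeq I/n$. Every $P\succ0$ with $\operatorname{tr}P\le1$ therefore satisfies
$$\mathbb E\operatorname{tr}(\xi^\top P^{-1}\xi)\ge\tfrac1n\operatorname{tr}P^{-1}\ge n,$$
so $\sigma_1^2\ge n$. By symmetry, the same bounds hold for multiplication on the right.

For $R=1$, the best guarantee available from [KB] or [K] is thus at least of order $\sqrt{n/\varepsilon}+n/\varepsilon^2$. Theorem 1 gives $O(1/\sqrt\varepsilon+1/\varepsilon^2)$.

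## 5. Proof of Theorem 3

We use the online-to-nonconvex conversion of [CMO]. Set
$$r=\sqrt{\varepsilon/\rho},\qquad J=\Big\lceil\frac{6\Delta}{r\varepsilon}\Big\rceil,\qquad T=\Big\lceil\max\Big\{\Big(\frac{120\ell r}\varepsilon\Big)^{2/3},\Big(\frac{126\sigma}\varepsilon\Big)^2\Big\}\Big\rceil,\qquad \eta=\frac rT .$$

Run $J$ epochs. Each uses a fresh learner and starts at the final point of the previous epoch. Within an epoch, call the starting point $X_0=Y_0$ and query $g_0$ there. For $t=1,\dots,T$:

1. Give the learner the hint $g_{t-1}$ and set $X_t=X_{t-1}-\eta Z_t$.
2. Draw $Y_t$ uniformly from the segment $[X_{t-1},X_t]$.
3. Query $g_t$ at $Y_t$ and give the learner $G_t=g_t$.

Output $\bar Y=\frac1T\sum_{t=1}^TY_t$ from a uniformly random epoch.

By the fundamental theorem of calculus,
$$\mathbb E[f(X_{t-1})-f(X_t)]=\eta\,\mathbb E\langle g_t,Z_t\rangle.$$
Since $\|Y_t-Y_{t-1}\|\le2\eta$, assumption (S) gives $\|\nabla f(Y_t)-\nabla f(Y_{t-1})\|_{L^{-1}}\le2\eta\sqrt\ell$. By (11) and (N),
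$$\mathbb E\operatorname{Rad}(E_1,\dots,E_T)\le2(\ell\eta+\sigma)\sqrt T.$$
By (1) and the orthogonality of martingale differences, $\mathbb E\|\sum_t(g_t-\nabla f(Y_t))\|_*\le\sigma\sqrt T$.

Apply Theorem 4, divide by $T$, and average over epochs. The function values telescope, giving
$$\mathbb E\Big\|\frac1T\sum_t\nabla f(Y_t)\Big\|_*\le\frac\Delta{Jr}+\frac{20\ell r}{T^{3/2}}+\frac{21\sigma}{\sqrt T}\le\frac\varepsilon2 .$$

The points of an epoch lie on a path of length at most $r$, so $\|Y_t-\bar Y\|\le r$. Integrating (4) along a segment gives
$$\|\nabla f(Y_t)-\nabla f(\bar Y)-\nabla^2f(\bar Y)[Y_t-\bar Y]\|_*\le\rho r^2/2=\varepsilon/2 .$$
The Hessian terms average to zero. Hence $\mathbb E\|\nabla f(\bar Y)\|_*\le\varepsilon$.

The restriction on $\varepsilon$ says that $\Delta/(r\varepsilon)\ge1$ and $\ell r/\varepsilon\ge1$. The query count $J(T+1)$ therefore has the stated order. ∎

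## 6. A finite implementation

**Proposition 10.** Let $\bar g\ge\sigma+\max_{\|X\|\le R}\|\nabla f(X)\|_*$ and $0<\varepsilon\le R\bar g$. The convex method can be run for $K$ steps with
$$O\big(\log^2((m+n)KR\bar g/\varepsilon)\big)$$
values of $\lambda$. The iterates remain feasible, and the bounds of Theorem 1 increase by at most $\varepsilon$. Each value of $\lambda$ costs $O(m^3+n^3)$ arithmetic operations per step and $O(m^2+n^2)$ memory.

*Proof.* Put
$$\mu=\frac\varepsilon{10Rd},\qquad \theta=\frac\varepsilon{10R\bar g},\qquad \bar M=K^2\bar g,\qquad \gamma=\min\Big\{1,\frac{\pi^2}{\log(5/\theta)}\Big\}.$$
Initialize $P_0$ and $Q_0$ at $(\lambda+\mu^2/\lambda)I$. In the symmetric problem, this amounts to one extra round with $G=0$ and hint $-\mu I$. It adds at most $5\mu d$ to the rectangular regret bound, and hence at most $\varepsilon/2$ to the error.

Let $\lambda_j=e^{j\gamma}$. For $s\ne0$,
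$$\frac{2\gamma}\pi\sum_{j\in\mathbb Z}\frac{\lambda_js}{\lambda_j^2+s^2}=\operatorname{sign}(s)\,\frac\gamma\pi\sum_{j\in\mathbb Z}\operatorname{sech}(j\gamma-\log|s|).$$
The Fourier transform of $\operatorname{sech}$ is $\pi\operatorname{sech}(\pi\omega/2)$. By Poisson summation, the displayed quantity differs from $\operatorname{sign}s$ by at most
$$2\sum_{k\ge1}\operatorname{sech}(\pi^2k/\gamma)\le5e^{-\pi^2/\gamma}\le\theta.$$
At $s=0$ the rule is exact. By (7), the rule with nodes $\lambda_j$ and weights $\gamma\lambda_j$ approximates (3) within $\theta$ in spectral norm. The scalar terms all have the same sign, so every partial sum has norm at most $1+\theta$.

Keep only the nodes in $[\mu\sqrt\theta,\bar M/\theta]$, divide the sum by $1+\theta$, and call the result $Z_t'$. Then $\|Z'_t\|\le1$. We run the method with $Z_t'$.

By (8), the integrand has norm at most $\|D_{t-1}^{-1}\|\le\lambda/\mu^2$. Directly from (3), it also has norm at most $\|\tilde M_t\|/\lambda^2$. Summing geometric series, the discarded lower and upper tails are at most $\theta$ and $2\theta\|\tilde M_t\|/\bar M$. Thus
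$$\|Z_t'-Z_t\|\le3\theta+2\theta\|\tilde M_t\|/\bar M,$$
where $Z_t$ is the exact output on the same data.

Since $\mathbb E\|\tilde M_t\|\le\bar M$, we get $\mathbb E\|Z'_t-Z_t\|\le5\theta$. Replacing $Z_t'$ by $Z_t$ on the right side of (12) adds at most $5\theta R\bar g=\varepsilon/2$ to the final bound. The rest of Section 3 is unchanged. ∎
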